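\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{\sc Example}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\q}{\mathcal{Q}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ia}{\mathfrak{a}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Approximate spectral synthesis on the polydisc]{Approximate Spectral
Synthesis and Star-Generating Vectors on the Polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quotient modules of $H^2(\D^n)$ are exactly the lower
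limits of spans of finitely many Szeg\H{o} kernels, and that the projections
can be made to converge strongly when the corresponding submodule has one
generator. The same is true in every rotation invariant Bergman module. This
characterizes the star-generating vectors of these modules. Strong
convergence can fail for two generators on the bidisc, but it can always be
achieved in infinitely many variables. We also compute the co-rank of every
quotient module that is spanned by its root vectors.
\end{abstract}

\maketitle

\section*{Notation}

\begin{list}{\quad}{}
\item $\D^n$, $\T^n$ \quad The open unit polydisc and the torus.
\item $m$ \quad Normalized Haar measure on the torus.
\item $h_r$ \quad The dilation $h_r(z)=h(rz)$, $0<r<1$.
\item $Z(q)$ \quad The set of zeros of a polynomial $q$ in $\D^n$.
\item $\mm_\lambda$ \quad The ideal of polynomials vanishing at $\lambda$.
\item $P_{\s}$ \quad The orthogonal projection onto a closed subspace $\s$.
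\end{list}

\section{Introduction}

To count the vectors needed to generate a Hilbert space under a commuting
tuple of operators, one usually needs some description of the invariant
subspaces of the tuple. We take up both the description and the counting for
the adjoints of the coordinate multiplications on the polydisc.

Our main object is the \emph{Hardy module} $H^2(\D^n)$, $n\ge2$, of
holomorphic functions with square summable Taylor coefficients. We also treat
the \emph{Bergman modules} $L^2_a(\mu)$, $n\geq 1$. Here $\mu$ is any
probability measure on $\D^n$ that is invariant under $\T^n$ and whose
support in $\C^n$ contains $\T^n$, and $L^2_a(\mu)$ consists of the
holomorphic functions with $\int|h|^2\,d\mu<\infty$. Throughout, $\clh$ stands
for any one of these spaces. The monomials form an orthogonal basis of $\clh$,
and each $\lambda\in\D^n$ has a reproducing kernel $K_\lambda$.

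A \emph{submodule} is a closed subspace invariant under
$M_{z_1},\dots,M_{z_n}$, and a \emph{quotient module} is the orthogonal
complement of a submodule. We write $[F]$ for the smallest submodule, and
$[F]_*$ for the smallest quotient module, containing a set $F$. If
$[F]_*=\q$, then $F$ \emph{star-generates} $\q$. The least cardinality of
such a set is the \emph{co-rank} of $\q$.

The simplest examples come from zeros. For $V\subseteq\D^n$ put
\[
\s_V=\{h\in\clh: h|_V=0\},\qquad
\q_V=\s_V^\perp=\bigvee_{\lambda\in V}K_\lambda .
\]
More generally, a \emph{root vector} at $\lambda$ is a vector orthogonal to
$\mm_\lambda^{\ell}\clh$ for some $\ell$, that is, a combination of
$K_\lambda$ and its derivatives with respect to $\bar\lambda$. A quotient
module \emph{admits spectral synthesis} if the root vectors in it span a
dense subspace.

In one variable, Beurling's theorem says that a proper quotient module of
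$H^2(\D)$ is $\q_\varphi=H^2(\D)\ominus\varphi H^2(\D)$ with $\varphi$ inner.
There are two cases.

\noindent Case I: $\varphi$ is a Blaschke product. Then $\q_\varphi$ admits
spectral synthesis.

\noindent Case II: $\varphi$ has a singular factor. Then synthesis fails. But
$\varphi$ is a limit of finite Blaschke products, so $\q_\varphi$ is still a
limit of spaces $\q_{\Lambda_k}$ with $\Lambda_k$ finite.

This is behind a theorem of Tumarkin \cite{T} and of Douglas, Shapiro and
Shields \cite{DSS}: a function fails to star-generate $H^2(\D)$ exactly when
it is a limit of functions in $\q_{\Lambda_k}$ for which the sums
$\sum_{\lambda\in\Lambda_k}(1-|\lambda|)$ stay bounded.

Nikolskii \cite{N} proposed such \emph{approximate spectral synthesis} as a
way to describe invariant subspaces where no Beurling theorem is available.
The \emph{lower limit} of a sequence of subspaces is
\[
\varliminf\q_k=\{g:\dist(g,\q_k)\to0\},
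\]
and the problem is whether every quotient module is a lower limit of finite
dimensional ones. One may also ask that $P_{\q_k}\to P_{\q}$ strongly, in
which case we call $\q$ the \emph{strong limit} of the $\q_k$. Shimorin
\cite{Sh} solved the problem for the Bergman space of the disc, with strong
convergence when the submodule has index one. His proof uses the
factorization theory of that space.

Nothing like this factorization theory exists on the polydisc. Rudin
\cite{R} found submodules of $H^2(\D^2)$ that are not finitely generated, and
others that contain no nonzero bounded function. Explicit descriptions are
known for special families, such as submodules of finite codimension
\cite{AC} and modules built from inner functions of one variable (see
\cite{SSS} for recent work). Izuchi, Izuchi and Izuchi \cite{III} and
Chattopadhyay, Das and Sarkar \cite{CDS} studied the co-rank of
\emph{Rudin's quotient modules}
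\begin{equation}\label{rudin}
\bigvee_k\q_{\varphi_{1,k}}\otimes\cdots\otimes\q_{\varphi_{n,k}},
\end{equation}
where the $\varphi_{i,k}$ are Blaschke products. In \cite{CDS} it is computed
when each sequence $\{\varphi_{i,k}\}_k$ has a least common multiple, or under
a monotonicity hypothesis. We know of no earlier result on approximate
synthesis for general quotient modules in several variables.

The purpose of this paper is to solve the problem of approximate synthesis on
the polydisc, and to compute the co-rank whenever exact synthesis holds. We
prove the following.

\begin{enumerate}
\item[(A)] Every quotient module of $\clh$ is the lower limit of a sequence
$\q_{\Lambda_k}$ with $\Lambda_k$ finite. For $[f]^\perp$, with $f\in\clh$
arbitrary, the limit can be taken to be strong (Theorem \ref{main}).
\item[(B)] The star-generating vectors of $\clh$ have a characterization of
Tumarkin's type, and the generators of $\clh$ are characterized by the zero
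sets of nearby polynomials (Corollaries \ref{tum} and \ref{cyc}).
\item[(C)] In $H^2(\D^2)$ some $[f_1,f_2]^\perp$ is not a strong limit of
finite dimensional quotient modules (Example \ref{ex}). In $H^2(\D^\infty)$
every quotient module is such a limit (Theorem \ref{inf}).
\item[(D)] If $\q\ne\{0\}$ admits spectral synthesis, its co-rank is the
supremum of the dimensions of the joint eigenspaces of the compressed tuple,
or $1$ if there is no eigenvector (Theorem \ref{corank}).
\end{enumerate}
In the Bergman space of the disc, submodules of index one are singly
generated \cite{ARS}. So (A) gives a new proof of Shimorin's theorem, and it
extends his result for singly generated submodules to all radial weights.
Statement (D) applies to every module \eqref{rudin}, with no hypothesis on
the Blaschke products.

A generator $f$ may have no zeros at all, so the proof of (A) has to create
them. We replace $f$ by a polynomial $a+\psi X$, where $a$ is close to $f$,
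$\psi$ is small, and $X$ is a unit vector of high degree concentrated on a
very small set. This plays the role of a Frostman shift. The idea of
absorbing a functional of small norm by a concentrated perturbation comes
from Brown's technique \cite{Br}; for its use on the polydisc see Bercovici
and Westwood \cite{BW}. The proof of (D) combines a standard Baire category
argument with associated primes. For the multiplicity of a single operator
with a complete system of root vectors, see \cite{NV}.

Section 2 contains three lemmas. We prove (A) and (B) in Section 3, treat
infinitely many variables in Section 4, and prove (D) in Section 5. The last
section contains the counterexample and the questions that remain open.

\section{Preliminaries and preparatory results}

The lemmas of this section also apply to $H^2(\D^\infty)$, the closure of the
polynomials in $L^2(\T^\infty)$. In that space we use kernels $K_\lambda$
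only at points with finitely many nonzero coordinates.

\begin{Lemma}\label{strong}
Let $\s=[F]$ and $\s_k$ be submodules. Suppose that $\dist(f,\s_k)\to0$ for
all $f\in F$, and that $\dist(g,\s_k^\perp)\to0$ for all $g$ in a dense
subset of $\s^\perp$. Then $P_{\s_k}\to P_{\s}$ strongly.
\end{Lemma}

\begin{proof}
The set of $h$ with $\dist(h,\s_k)\to0$ is a submodule, so it contains $\s$.
Thus $P_{\s_k}h\to h$ for $h\in\s$. Also $P_{\s_k}g\to0$ for $g$ in a dense
subset of $\s^\perp$, and hence for all $g\in\s^\perp$.
\end{proof}

We adopt two conventions. If $b$ is a polynomial, then $\langle h,b\rangle$
is a finite linear combination of Taylor coefficients of $h$, and we use this
symbol for every holomorphic $h$ on $\D^n$. If $u$ is a Laurent polynomial
and $p$ is holomorphic on $\D^n$, then $\CT(pu)$ denotes the constant term of
the Laurent series of $pu$. It equals the mean of $pu$ over any torus
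$\{|z_i|=\rho_i\}$ with $0<\rho_i<1$.

The next lemma replaces an exact orthogonality relation by an approximate one
between polynomials. In the case of $H^2(\D^\infty)$, the number $n$ is part
of its conclusion.

\begin{Lemma}\label{poly}
Let $g_1,\dots,g_l$ be orthogonal to $[f_1,\dots,f_d]$, and let $\delta>0$.
Then there are polynomials $a_i,b_j,\psi$ and Laurent polynomials $u_{ij}$ in
$z_1,\dots,z_n$, and a number $0<\rho_0<1$, such that
\begin{enumerate}
\item[(a)] $\|a_i-f_i\|<\delta$ and $\|b_j-g_j\|<\delta$;
\item[(b)] $\langle pa_i,b_j\rangle=\CT(pu_{ij})$ for all holomorphic $p$ on
$\D^n$;
\item[(c)] $\int_{\T^n}|\psi|^2\,dm<\delta^2$, and $|u_{ij}|<|\psi|^2$ on the
set
\[
A=\{z:\rho_0\le|z_1|,\dots,|z_n|\le1\}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\eta=\delta^2/(16dl)$. Choose polynomials $a_i,b_j$ satisfying (a) and
\[
\|a_i-f_i\|\,\|b_j\|+\|f_i\|\,\|b_j-g_j\|\le\eta .
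\]
Since $\langle pf_i,g_j\rangle=0$, we have
$|\langle pa_i,b_j\rangle|\le\eta\sup_{\T^n}|p|$ for all polynomials $p$ in
$z_1,\dots,z_n$. By the Hahn--Banach theorem this functional is represented
by a measure $\nu_{ij}$ on $\T^n$ of norm at most $\eta$.

The moments $\int z^\alpha\,d\nu_{ij}$, $\alpha\ge0$, vanish for
$|\alpha|>\deg b_j$. A Fej\'er mean of $\nu_{ij}$ has $L^1$ norm at most
$\eta$, and the same moments of it vanish. If its order is large, the finitely
many other moments with $\alpha\geq0$ are as close as we like to those of
$\nu_{ij}$. Correcting them, we get a Laurent polynomial $u_{ij}$ with
$\int|u_{ij}|\,dm<2\eta$ that satisfies (b) for polynomials. Both sides of
(b) involve only finitely many Taylor coefficients of $p$, so (b) holds in
general.

Let $\omega=(\delta^2/8+\sum_{i,j}|u_{ij}|)^{1/2}$ on $\T^n$, and choose a
real trigonometric polynomial $\psi_0$ with $\omega<\psi_0<2\omega$. Multiply
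$\psi_0$ by a monomial to get a polynomial $\psi$. Then
$\int|\psi|^2\,dm<\delta^2$ and $|u_{ij}|<|\psi|^2$ on $\T^n$. By continuity
the last inequality holds on $A$ when $\rho_0$ is close to $1$.
\end{proof}

In two or more variables, evaluation at the origin can be recovered by
integrating over a very small subset of the torus. We record this in the form
we need.

\begin{Lemma}\label{conc}
Let $n\ge2$. For positive integers $L$ and $N$ put
\[
X=\frac1{\sqrt L}\sum_{j=0}^{L-1}z_1^{jN}z_2^{(L-j)N},\qquad
E=\Big\{\zeta\in\T^n:\big|\arg(\zeta_1\bar\zeta_2)^N\big|\le\frac1L\Big\}.
\]
Then $m(E)=1/(\pi L)$, and $|X_r|\ge\sqrt L/2$ on $E$ for all $r$ close to
$1$. If $\phi\in C(\T^n)$ and $\hat\phi(\alpha)=0$ whenever
$\min(\alpha_1,\alpha_2)\le-N$, then
\begin{equation}\label{mean}
\int_{\T^n}\phi\,dm=\int_{\T^n}\phi\,|X|^2\,dm=\pi L\int_E\phi\,dm .
\end{equation}
\end{Lemma}

\begin{proof}
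The function $\tau=(\zeta_1\bar\zeta_2)^N$ is uniformly distributed on $\T$,
which gives $m(E)$. On $E$ we have
\[
|X|=L^{-1/2}\Big|\sum_{j<L}\tau^j\Big|\ge\sqrt L\cos1>\sqrt L/2 .
\]
Both $|X|^2$ and $\pi L\,1_E$ are functions of $\tau$ with mean $1$. Their
other Fourier frequencies are nonzero multiples of $(N,-N,0,\dots,0)$, and
$\hat\phi$ vanishes at all of these. So \eqref{mean} follows from Parseval's
formula.
\end{proof}

\section{Approximate synthesis of quotient modules}

The following proposition is the main step.

\begin{Proposition}\label{key}
Let $f\in\clh$, let $g_1,\dots,g_l\perp[f]$, and let $\varepsilon>0$. Then
there are a polynomial $q$ and a finite set $\Lambda\subseteq Z(q)$ such that
\[
\|q-f\|<\varepsilon,\qquad\dist(g_j,\q_\Lambda)<\varepsilon\quad(j=1,\dots,l).
\]
\end{Proposition}

\begin{proof}
Apply Lemma \ref{poly} with $d=1$ and $\delta=\varepsilon/10$ to get
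$a,b_j,u_j,\psi$ and $A$. Let $b_j^\sharp$ be the Laurent polynomial
$\sum_\alpha\overline{\hat b_j(\alpha)}\|z^\alpha\|^2z^{-\alpha}$, so that
$\langle p,b_j\rangle=\CT(pb_j^\sharp)$. Let $D$ bound the degrees of $\psi$
and the $b_j$, and the absolute values of all exponents in the $u_j$. By (c),
$\psi$ has no zeros on $A$, so we may put
\[
B=2\big(1+\sup_{\D^n}|a|\big)\big/\min_A|\psi| .
\]

Let $X$ be a polynomial that vanishes at the origin to order greater than
$D$. It will be specified below. Put
\[
q=a+c+\psi X,\qquad v_j=u_j+cb_j^\sharp .
\]
Here the constant $c$ is chosen, after $X$, so that $|c|<\min(\delta,1)$,
$|v_j|<|\psi|^2$ on $A$ for all $j$, and $-c$ is not a critical value of
$a+\psi X$. This is possible because a polynomial has only finitely many
critical values.

Let $h\in\s_{Z(q)}$. The gradient of $q$ does not vanish on $Z(q)$, so
$p=h/q$ is holomorphic on $\D^n$. Since $p\psi X$ vanishes at the origin to
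order greater than $\deg b_j$, property (b) gives
\begin{equation}\label{ct}
\langle h,b_j\rangle=\langle p(a+c),b_j\rangle=\CT(pv_j).
\end{equation}
At points of $A$ where $|X|\ge B$ we have $|q|\ge|\psi X|/2$. Therefore
\begin{equation}\label{point}
|pv_j|\le\frac{2|h|\,|\psi|}{|X|}\qquad
\text{on }\{z\in A\cap\D^n:|X(z)|\ge B\}.
\end{equation}
We now choose $X$, independently of $h$, so that
\begin{equation}\label{goal}
\|\psi X\|<\delta,\qquad|\langle h,b_j\rangle|\le8\delta\|h\| .
\end{equation}

\noindent\emph{The Hardy module.} Take $X$ and $E$ from Lemma \ref{conc} with
$L\ge4B^2$ and $N>D$. Formula \eqref{mean} applies to $|\psi|^2$, to
$|\psi_r|^2$ and to $\zeta\mapsto(pv_j)(r\zeta)$, because every coordinate of
every frequency of these functions is at least $-D$. In particular
$\|\psi X\|=\|\psi\|<\delta$. For $r$ close to $1$, the set $rE$ lies in $A$,
and $|X|\ge\sqrt L/2\ge B$ on it. So \eqref{ct}, \eqref{mean} and
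\eqref{point} give
\begin{align*}
|\langle h,b_j\rangle|
&=\pi L\,\Big|\int_E(pv_j)(r\zeta)\,dm(\zeta)\Big|
\le4\pi\sqrt L\int_E|h_r\psi_r|\,dm\\
&\le4\pi\sqrt L\,\|h\|\Big(\int_E|\psi_r|^2\,dm\Big)^{1/2}
=4\sqrt\pi\,\|h\|\,\|\psi_r\|\le8\delta\|h\| .
\end{align*}

\noindent\emph{The Bergman modules.} Let $X=(z_1\cdots z_n)^N/\gamma_N$,
where $\gamma_N$ is the norm of the numerator. The support of $\mu$ contains
$\T^n$, so $\gamma_N^{1/N}\to1$. Hence, as $N\to\infty$, $X\to0$ uniformly on
$\{|z_1\cdots z_n|\le t\}$ for each $t<1$. The rotation invariant probability
measures $|X|^2\mu$ thus converge weak$^*$ to $m$, and $\|\psi X\|<\delta$
for large $N$.

Let $G=\{z\in A\cap\D^n:|X(z)|\ge B\}$. Since $X\to0$ uniformly on
$\D^n\setminus A$, and $|X|^21_{\{|X|<B\}}\to0$ boundedly and pointwise on
$\D^n$, we have $\int_G|X|^2\,d\mu\to1$. Fix $N>D$ so large that this
integral is at least $1/2$ and $\|\psi X\|<\delta$. The set $G$ is a union of
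tori centered at the origin, and $|X|$ is constant on each of them. So
\eqref{ct} and \eqref{point} give
\[
|\langle h,b_j\rangle|\int_G|X|^2\,d\mu
=\Big|\int_Gpv_j|X|^2\,d\mu\Big|
\le2\int_G|h|\,|\psi X|\,d\mu\le2\delta\|h\| .
\]

This proves \eqref{goal} in both cases. It follows that $\|q-f\|<3\delta$ and
\[
\dist(b_j,\q_{Z(q)})=\|P_{\s_{Z(q)}}b_j\|\le8\delta .
\]
Thus $\dist(g_j,\q_{Z(q)})<\varepsilon$ for all $j$. The same inequalities
hold with $Z(q)$ replaced by a suitable finite subset $\Lambda$.
\end{proof}

We can now describe all quotient modules and all submodules.

\begin{Theorem}\label{main}
Let $\clh$ be $H^2(\D^n)$ with $n\ge2$, or $L^2_a(\mu)$ with $n\ge1$.
\begin{enumerate}
\item[(i)] For every $f\in\clh$ there are polynomials $q_k\to f$ and finite
sets $\Lambda_k\subseteq Z(q_k)$ such that $[f]^\perp$ is the strong limit of
the $\q_{\Lambda_k}$.
\item[(ii)] A subset $\q$ of $\clh$ is a quotient module if and only if
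$\q=\varliminf\q_{\Lambda_k}$ for some finite sets
$\Lambda_k\subseteq\D^n$. The $\Lambda_k$ can be chosen so that, in addition,
$\q^\perp$ is the set of all norm cluster points of sequences $\{h_k\}$ with
$h_k|_{\Lambda_k}=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Let $\{g_j\}$ be dense in $[f]^\perp$. Apply Proposition \ref{key} to $f$
and $g_1,\dots,g_k$ with $\varepsilon=1/k$. Since $q_k\in\s_{\Lambda_k}$,
Lemma \ref{strong} gives the result.

(ii) A lower limit of quotient modules is a closed subspace invariant under
each $M_{z_i}^*$, so it is a quotient module. Conversely, let $\q$ be a
quotient module. Let $\{g_j\}$ be dense in $\q$, and let $\{f_k\}$ be a dense
sequence in $\q^\perp$ in which each term occurs infinitely often. Apply
Proposition \ref{key} to $f_k$ and $g_1,\dots,g_k$ with $\varepsilon=1/k$ to
get $q_k$ and $\Lambda_k$. Then $\q\subseteq\varliminf\q_{\Lambda_k}$, and
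every element of $\q^\perp$ is a cluster point of $\{q_k\}$.

Every cluster point of a sequence $h_k\in\s_{\Lambda_k}$ is orthogonal to
$\varliminf\q_{\Lambda_k}$. Taking $h_k=q_k$ shows that
$\varliminf\q_{\Lambda_k}\subseteq\q$. It then follows that all such cluster
points lie in $\q^\perp$.
\end{proof}

For a finite set $\Lambda\subseteq\D^n$ put
\[
\beta(\Lambda)=\sup\{|h(z)|:h\in\s_\Lambda,\ \|h\|\le1,\
\max_i|z_i|\le1/2\}.
\]
In $H^2(\D)$, a positive lower bound for $\beta(\Lambda)$ is equivalent to an
upper bound for $\sum_{\lambda\in\Lambda}(1-|\lambda|)$. So the next result
is the theorem of \cite{T,DSS} for the polydisc.

\begin{Corollary}\label{tum}
A vector $g$ fails to star-generate $\clh$ if and only if there are finite
sets $\Lambda_k$ with $\inf_k\beta(\Lambda_k)>0$ and functions
$g_k\in\q_{\Lambda_k}$ with $g_k\to g$.
\end{Corollary}

\begin{proof}
If $[g]_*\neq\clh$, then $g\perp[f]$ for some $f\ne0$. Take $q_k$ and
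$\Lambda_k$ from Theorem \ref{main}(i). Then $P_{\q_{\Lambda_k}}g\to g$, and
the functions $q_k/\|q_k\|$ show that $\liminf_k\beta(\Lambda_k)>0$.

Conversely, choose $h_k\in\s_{\Lambda_k}$ with $\|h_k\|\le1$ whose suprema on
$\{\max_i|z_i|\le1/2\}$ are bounded away from zero. A subsequence converges
weakly, hence locally uniformly, to some $h\ne0$. For every polynomial $p$ we
have $\langle ph,g\rangle=\lim\langle ph_k,g_k\rangle=0$. So $h\perp[g]_*$.
\end{proof}

There is a dual statement for generators. It shows that a function which is
not a generator, even one without zeros, is always detected by the zeros of
nearby polynomials.

\begin{Corollary}\label{cyc}
For all $f,g\in\clh$,
\[
\dist(g,[f])=\lim_{\varepsilon\to0}\
\sup\{\dist(g,\s_{Z(q)}):q\text{ a polynomial},\ \|q-f\|<\varepsilon\}.
\]
In particular, $[f]=\clh$ if and only if $\dist(1,\s_{Z(q_k)})\to0$ for every
sequence of polynomials $q_k\to f$.
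\end{Corollary}

\begin{proof}
For each polynomial $p$ we have $pq\in\s_{Z(q)}$, so the right side is at
most $\|g-pf\|$. Hence it is at most $\dist(g,[f])$. For the sequence in
Theorem \ref{main}(i),
\[
\dist(g,\s_{Z(q_k)})\ge\dist(g,\s_{\Lambda_k})\longrightarrow\dist(g,[f]).
\qedhere
\]
\end{proof}

\section{Strong limits in infinitely many variables}

When unused variables are available, any finite number of generators can be
treated at once.

\begin{Proposition}\label{many}
In $H^2(\D^\infty)$, let $g_1,\dots,g_l\perp[f_1,\dots,f_d]$ and let
$\varepsilon>0$. Then there are polynomials $q_1,\dots,q_d$ and a finite set
$\Lambda$ of common zeros of them such that $\|q_i-f_i\|<\varepsilon$ and
$\dist(g_j,\q_\Lambda)<\varepsilon$ for all $i$ and $j$.
\end{Proposition}

\begin{proof}
Below, $C$ denotes constants that depend only on $d$. Apply Lemma \ref{poly}
with some $\delta>0$, and write $z=(z_1,\dots,z_n)$. Call the next $2+2d$
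variables $\xi\in\D^2$, $s\in\D^d$ and $t\in\D^d$. Let $X=X(\xi)$ and
$E\subseteq\T^2$ be as in Lemma \ref{conc}, with $N=1$ and with $L$ so large
that
\begin{equation}\label{L}
\frac{2\max_i\sup_{\D^n}|a_i|}{\delta\sqrt L}
\Big(1+\frac{\sup_{\D^n}|\psi|}{\delta}\Big)\le\frac12 .
\end{equation}
Put
\[
q_i=a_i(z)+X(\xi)\big(\psi(z)t_i+\delta s_i\big)\qquad(i=1,\dots,d).
\]
Then $\|q_i-f_i\|<3\delta$. Let $V$ be the set of common zeros of the $q_i$
in $\D^{n+2+2d}$. We will show that
\begin{equation}\label{goal2}
|\langle h,b_j\rangle|\le C\delta\|h\|
\end{equation}
for every $h\in H^2(\D^{n+2+2d})$ that vanishes on $V$. This gives
$\dist(g_j,\q_V)\le(C+1)\delta$, and the proposition follows by taking
$\delta$ small and passing to a finite subset of $V$.

Fix $\xi\in\D^2$ with $|X(\xi)|\ge\sqrt L/2$, and put
\[
H(z,s,t)=h(z,\xi,s,t),\quad
\nu(z)=\|H(z,\cdot,\cdot)\|_{H^2(\D^{2d})},\quad
\sigma_i(z)=-\frac{a_i(z)}{\delta X(\xi)} .
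\]
By \eqref{L}, both $|\sigma_i|$ and $|\psi\sigma_i|/\delta$ are at most $1/2$
on $\D^n$ for all $i$. By Cauchy's estimates, the first and second
derivatives of $H$ in $(s,t)$ are bounded by $C\nu(z)$ where all
$|s_i|,|t_i|\le1/2$.

Since $h$ vanishes on $V$, we have $H(z,\sigma-\psi t/\delta,t)=0$ for all
small $t$. Hence, at the point $(z,\sigma(z),0)$,
\begin{equation}\label{tang}
H=0,\qquad\psi\,\partial_{s_i}H=\delta\,\partial_{t_i}H .
\end{equation}
Define holomorphic functions on $\D^n$ by
\[
p_i(z)=\frac1{\delta X(\xi)}\int_0^1
(\partial_{s_i}H)(z,\theta\sigma(z),0)\,d\theta .
\]
The first identity in \eqref{tang} gives $H(z,0,0)=\sum_ia_ip_i$. The
integrand differs from its value at $\theta=1$ by at most
$C\nu\max_k|\sigma_k|$. So the second identity in \eqref{tang} gives
\[
|X(\xi)\psi p_i|\le|\partial_{t_i}H(z,\sigma,0)|
+C\nu\max_k\frac{|\psi\sigma_k|}{\delta}\le C\nu .
\]

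Put $\Phi(\xi)=\langle h(\cdot,\xi,0,0),b_j\rangle$, a holomorphic function
on $\D^2$. By (b) and (c) of Lemma \ref{poly}, for $\rho_0<r<1$,
\[
|\Phi(\xi)|\le\sum_i\int_{\T^n}|p_i\psi^2|(r\zeta)\,dm
\le\frac C{\sqrt L}\int_{\T^n}(\nu|\psi|)(r\zeta)\,dm
\le\frac{C\delta}{\sqrt L}\,\|h(\cdot,\xi,\cdot,\cdot)\| .
\]
This holds for all $\xi\in rE$ when $r$ is close to $1$. Apply \eqref{mean}
to $\Phi_r$ and use the Cauchy--Schwarz inequality to get
\[
|\langle h,b_j\rangle|=|\Phi(0)|\le\pi L\int_E|\Phi_r|\,dm
\le C\delta\sqrt L\,m(E)^{1/2}\|h\|\le C\delta\|h\| .
\]
This is \eqref{goal2}.
\end{proof}

\begin{Theorem}\label{inf}
Every quotient module of $H^2(\D^\infty)$ is the strong limit of a sequence
$\q_{\Lambda_k}$ with $\Lambda_k$ finite.
\end{Theorem}

\begin{proof}
Take dense sequences $\{f_i\}$ in $\q^\perp$ and $\{g_j\}$ in $\q$. Apply
Proposition \ref{many} with $d=l=k$ and $\varepsilon=1/k$, and then Lemma
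\ref{strong}.
\end{proof}

\section{Co-rank of quotient modules with spectral synthesis}

Let $\q$ be a quotient module of $\clh$, and let $T_i=P_\q M_{z_i}|_\q$. For
a polynomial $p$ we have $p(T)=P_\q M_p|_\q$ and $p(T)^*=M_p^*|_\q$. Put
\[
\ker(T-\lambda)=\bigcap_{i=1}^n\ker(T_i-\lambda_i).
\]
Let $R_\lambda$ be the space of root vectors at $\lambda$ that lie in $\q$.
Equivalently, $g\in\q$ belongs to $R_\lambda$ if, for some $\ell$,
$p(T)^*g=0$ for all $p\in\mm_\lambda^\ell$. For a finite set
$F\subseteq\D^n$ define
\[
R_F=\sum_{\lambda\in F}R_\lambda,\quad
\ia_F=\bigcap_{\lambda\in F}\mm_\lambda,\quad
\Gamma_F=\bigcup_{\ell}\{x\in\q:p(T)x=0\text{ for all }p\in\ia_F^\ell\}.
\]

\begin{Lemma}\label{alg}
Suppose that $\q$ admits spectral synthesis, and let $F\subseteq\D^n$ be
finite. Then
\begin{enumerate}
\item[(i)] $\Gamma_F$ is finite dimensional, and $P_{\Gamma_F}R_F=\Gamma_F$;
\item[(ii)] there is $p\in\ia_F$ such that $\ker p(T)^\ell\subseteq\Gamma_F$
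for all $\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By separability, there is a countable set $\Sigma\supseteq F$ such that
$\sum_{\lambda\in\Sigma}R_\lambda$ is dense in $\q$. For $\lambda\in\Sigma$,
let $J_\lambda$ be the ideal of $\C[[z-\lambda]]$ generated by the Taylor
series of the elements of $\q^\perp$. The ring
$A_\lambda=\C[[z-\lambda]]/J_\lambda$ is Noetherian and local. Write
$x_\lambda$ for the class of $x\in\q$ in $A_\lambda$. Then
$(p(T)x)_\lambda=p\,x_\lambda$.

If $x_\lambda=0$, then for each $\ell$ the function $x$ agrees to order
$\ell$ at $\lambda$ with an element of $\q^\perp$. Pairing with a root vector
involves only finitely many Taylor coefficients at $\lambda$, so
$x\perp R_\lambda$. Hence the map $x\mapsto(x_\lambda)_{\lambda\in\Sigma}$ is
injective. Note also that $\ia_F$ generates the maximal ideal of $A_\lambda$
if $\lambda\in F$ and $A_\lambda\neq0$, and contains a unit of $A_\lambda$ if
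$\lambda\notin F$.

(i) Let $x\in\Gamma_F$. For $\lambda\notin F$ we get $x_\lambda=0$. For
$\lambda\in F$, the element $x_\lambda$ lies in the ideal of all elements
killed by a power of the maximal ideal. This ideal is finitely generated, so
it is finite dimensional. Thus $\dim\Gamma_F<\infty$. An element of
$\Gamma_F$ is orthogonal to $R_\lambda$ for all $\lambda\in\Sigma\setminus F$,
so it is zero if it is also orthogonal to $R_F$. This proves
$P_{\Gamma_F}R_F=\Gamma_F$.

(ii) Each $A_\lambda$ has finitely many associated primes. Consider the
countably many such primes, for $\lambda\in\Sigma$, that do not contain the
image of $\ia_F$. Fix a finite set of generators of $\ia_F$. Each of these
primes determines a proper subspace of their linear span. A finite
dimensional complex vector space is not a countable union of proper
subspaces, so some $p\in\ia_F$ lies in none of these primes.

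Suppose $p(T)^\ell x=0$. A prime of $A_\lambda$ that is minimal over the
annihilator of $x_\lambda$ is an associated prime. It contains $p$, and
therefore contains $\ia_F$. So a power of $\ia_F$ kills $x_\lambda$. In
particular $x_\lambda=0$ for $\lambda\notin F$. Since $F$ is finite, a single
power kills every $x_\lambda$, and injectivity gives $x\in\Gamma_F$.
\end{proof}

\begin{Theorem}\label{corank}
Let $\q\ne\{0\}$ be a quotient module of $\clh$ that admits spectral
synthesis. Then
\[
\text{co-rank }\q=\max\Big\{1,\ \sup_{\lambda\in\D^n}\dim\ker(T-\lambda)\Big\}.
\]
If this number $r$ is finite, the star-generating $r$-tuples form a dense
$G_\delta$ subset of $\q^r$.
\end{Theorem}

\begin{proof}
Let $v\in\ker(T-\lambda)$ be orthogonal to a star-generating set. Then
$\langle v,p(T)^*g\rangle=p(\lambda)\langle v,g\rangle=0$ for all $g$ in that
set, so $v=0$. Hence the co-rank is at least the right side, which we call
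$r$.

Assume $r<\infty$. For $y\in\q$ and $\varepsilon>0$, the set
\[
U(y,\varepsilon)=\{x\in\q^r:\dist(y,[x_1,\dots,x_r]_*)<\varepsilon\}
\]
is open. By Baire's theorem and separability, it is enough to show that it is
dense.

A nonempty open subset of $\q^r$ contains a point $x\in R_F^r$ for some
finite $F$. The space $\Gamma=\Gamma_F$ is finite dimensional and invariant
under $T$, and $P_\Gamma T_i^*=(T_i|_\Gamma)^*P_\Gamma$. By Nakayama's lemma
and the Chinese remainder theorem, the number of vectors needed to generate
$\Gamma$ under $(T|_\Gamma)^*$ is
\[
\max_\lambda\dim\big(\Gamma\cap\ker(T-\lambda)\big)\le r .
\]
So the generating $r$-tuples form a nonempty Zariski open, hence dense,
subset of $\Gamma^r$. By Lemma \ref{alg}(i) we may move $x$ slightly within
$R_F^r$ so that $P_\Gamma x_1,\dots,P_\Gamma x_r$ generate $\Gamma$. There
are then polynomials $p_1,\dots,p_r$ such that
\[
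y'=y-\sum_{i=1}^rp_i(T)^*x_i\ \perp\ \Gamma .
\]

Take $p$ from Lemma \ref{alg}(ii), and $\ell$ so large that
$W=(p(T)^\ell)^*$ kills every $x_i$. Since $\ker W^*\subseteq\Gamma$, there
is $v\in\q$ with $\|y'-Wv\|<\varepsilon/2$. For $t>0$ let
$x'=(x_1+tv,x_2,\dots,x_r)$. The quotient module star-generated by $x'$
contains $Wv=t^{-1}Wx_1'$. It therefore contains
\[
Wv+\sum_ip_i(T)^*x_i'=y+(Wv-y')+t\,p_1(T)^*v .
\]
Thus $x'\in U(y,\varepsilon)$ for all small $t$, and $x'\to x$ as $t\to0$.
\end{proof}

A tensor product of root vectors is a root vector, so the theorem applies to
every module \eqref{rudin}. It also gives the following.

\begin{Corollary}
For every nonempty set $V\subseteq\D^n$, the module $\q_V$ has co-rank one.
\end{Corollary}

\begin{proof}
A function in $\ker(T-\lambda)$ vanishes on $V\setminus\{\lambda\}$. So it is
determined by its value at $\lambda$, and $\dim\ker(T-\lambda)\le1$.
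\end{proof}

\section{Concluding Remarks}

We end by showing that Theorem \ref{main}(i) does not extend to two
generators. Write $(z,w)$ for the coordinates of $\D^2$. The obstruction is a
two variable form of the fact that limits of zero based subspaces of the
Bergman space have index one.

\begin{Proposition}\label{obs}
Let $\s$ be a submodule of $H^2(\D^2)$ that contains a function $f$ with
$f(0,0)\ne0$. If $\s^\perp$ is a strong limit of finite dimensional quotient
modules, then $z\s+w\s$ has codimension one in $\s$.
\end{Proposition}

\begin{proof}
Let $\s_k$ be submodules of finite codimension with $P_{\s_k}\to P_\s$
strongly, and let $h\in\s$. A dense subspace meets a closed subspace of
finite codimension in a dense subset of it. So there are polynomials
$f_k,h_k\in\s_k$ with $f_k\to f$ and $h_k\to h$.

For $w\in\T$ put
$\omega_k(w)=\|f_k(\cdot,w)\|_{H^2(\D)}+\|h_k(\cdot,w)\|_{H^2(\D)}$, and
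define $\omega$ in the same way from $f$ and $h$. Then $\omega_k\to\omega$ in
$L^2(\T)$. Let $\chi_k(w)$ and $\chi(w)$ be the outer functions, positive at
$0$, with moduli $\min(1,1/\omega_k)$ and $\min(1,1/\omega)$. Since $\log^+$
is Lipschitz, $\log\chi_k\to\log\chi$ in $L^2(\T)$. So the functions
$\chi_kf_k(0,w)$ and $\chi_kh_k(0,w)$, which are bounded by $1$, converge in
measure to $\chi f(0,w)$ and $\chi h(0,w)$. Consequently
\[
G_k=\chi_k\big(f_k(0,w)h_k-h_k(0,w)f_k\big)\ \longrightarrow\
G=\chi f(0,w)\,h-\chi h(0,w)\,f
\]
in $H^2(\D^2)$. Submodules are invariant under bounded holomorphic
multipliers, so
\[
\frac{G_k}z=\chi_k\Big(\frac{h_k-h_k(0,w)}z\,f_k
-\frac{f_k-f_k(0,w)}z\,h_k\Big)\in\s_k .
\]
Passing to the limit gives $G\in z\s$. Modulo $w\s$, the function $G$ equals
$\chi(0)\big(f(0,0)h-h(0,0)f\big)$. Hence $\s=\C f+z\s+w\s$, and
$f\notin z\s+w\s$ because $f(0,0)\neq0$.
\end{proof}

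\begin{Example}\label{ex}
Let $L^2_a(\D)$ be the Bergman space for area measure. We use two known
facts. First, $L^2_a(\D)$ has a submodule $\mathcal N$ with
$\dim(\mathcal N\ominus z\mathcal N)=2$ \cite{ABFP,H}. Second, the diagonal
restriction $(\Delta h)(z)=h(z,z)$ maps $H^2(\D^2)$ boundedly onto
$L^2_a(\D)$ \cite{R}. For other uses of $\Delta$ in the study of submodules,
see \cite{LIY}.

Dividing $\mathcal N$ by a power of $z$, we may assume that its elements do
not all vanish at $0$. Then $\mathcal N\ominus z\mathcal N$ has an
orthonormal basis $e_1,e_2$ with $e_1(0)\ne0$. Choose $f_i\in H^2(\D^2)$ with
$\Delta f_i=e_i$, and let $\s=[f_1,f_2]$. Since $\Delta\s\subseteq\mathcal N$,
the functionals $h\mapsto\langle\Delta h,e_j\rangle$, $j=1,2$, vanish on
$z\s+w\s$. They take the value $\delta_{ij}$ at $f_i$, so $z\s+w\s$ has
codimension at least two in $\s$. Moreover $f_1(0,0)\ne0$. By Proposition
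\ref{obs}, $[f_1,f_2]^\perp$ is not a strong limit of finite dimensional
quotient modules.
\end{Example}

For the Hardy module, then, approximate synthesis by lower limits holds in
every dimension. Its strong form holds for all quotient modules when $n=1$ or
$n=\infty$, and fails when $n=2$. We have not decided whether the strong form
holds for all quotient modules when $3\le n<\infty$. Nor have we found an
intrinsic description of the strong limits when $n=2$; Proposition \ref{obs}
gives only a necessary condition.

\begin{thebibliography}{99}

\bibitem{AC} P. R. Ahern and D. N. Clark, \emph{Invariant subspaces and
analytic continuation in several variables}, J. Math. Mech. 19 (1970),
963--969.

\bibitem{ARS} A. Aleman, S. Richter and C. Sundberg, \emph{Beurling's theorem
for the Bergman space}, Acta Math. 177 (1996), 275--310.

\bibitem{ABFP} C. Apostol, H. Bercovici, C. Foias and C. Pearcy,
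\emph{Invariant subspaces, dilation theory, and the structure of the predual
of a dual algebra, I}, J. Funct. Anal. 63 (1985), 369--404.

\bibitem{BW} H. Bercovici and D. Westwood, \emph{The factorization of
functions in the polydisc}, Houston J. Math. 18 (1992), 1--6.

\bibitem{Br} S. W. Brown, \emph{Some invariant subspaces for subnormal
operators}, Integral Equations Operator Theory 1 (1978), 310--333.

\bibitem{CDS} A. Chattopadhyay, B. K. Das and J. Sarkar,
\emph{Star-generating vectors of Rudin's quotient modules}, J. Funct. Anal.
267 (2014), 4341--4360.

\bibitem{DSS} R. G. Douglas, H. S. Shapiro and A. L. Shields, \emph{Cyclic
vectors and invariant subspaces for the backward shift operator}, Ann. Inst.
Fourier 20 (1970), 37--76.

\bibitem{H} H. Hedenmalm, \emph{An invariant subspace of the Bergman space
having the codimension two property}, J. Reine Angew. Math. 443 (1993), 1--9.

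\bibitem{III} K. J. Izuchi, K. H. Izuchi and Y. Izuchi, \emph{Blaschke
products and the rank of backward shift invariant subspaces over the bidisk},
J. Funct. Anal. 261 (2011), 1457--1468.

\bibitem{LIY} S. Luo, K. J. Izuchi and R. Yang, \emph{Hilbert--Schmidtness of
some finitely generated submodules in $H^2(\D^2)$}, arXiv:1808.08880.

\bibitem{N} N. K. Nikolskii, \emph{Two problems on spectral synthesis},
J. Soviet Math. 26 (1984), 2185--2186.

\bibitem{NV} N. K. Nikolskii and V. I. Vasyunin, \emph{Control subspaces of
minimal dimension and root vectors}, Integral Equations Operator Theory 6
(1983), 274--311.

\bibitem{R} W. Rudin, \emph{Function Theory in Polydiscs}, Benjamin, New
York, 1969.

\bibitem{Sh} S. M. Shimorin, \emph{Approximate spectral synthesis in the
Bergman space}, Duke Math. J. 101 (2000), 1--39.

\bibitem{SSS} Sneha B, J. Sarkar and M. Seto, \emph{Invariant subspaces of
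Jordan blocks of $H^2(\D^n)$}, arXiv:2605.25575.

\bibitem{T} G. Ts. Tumarkin, \emph{Description of a class of functions
admitting an approximation by fractions with preassigned poles}, Izv. Akad.
Nauk Armjan. SSR Ser. Mat. 1 (1966), 89--105.

\end{thebibliography}

\end{document}
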